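# A sharp in-degree criterion for the oscillatory instability of balanced spiking networks with instantaneous synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which in-degree distributions make a balanced inhibitory network of quadratic integrate-and-fire neurons unstable to collective oscillations at large connectivity $K$. In the shot-noise mean-field theory, we prove that the collective mode grows at the rate $g\,[3-K^2p_{K/2}/8+o(1)]$ when this is positive, and is absent from the unstable spectrum when it is negative. Here $g$ is the synaptic kick and $p_{K/2}$ is the fraction of neurons with half the typical in-degree. Erdős–Rényi networks are therefore unstable, whereas tails of index below two suppress the mode. For Lorentzian in-degrees the critical half-width tends to $6\pi$ synapses, so under the usual scaling the instability disappears again as $K$ grows. We also obtain the growth rates of the two modes of excitatory-inhibitory networks.

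---

***Introduction.*** In a balanced network, strong excitation and inhibition nearly cancel and neurons fire irregularly [1]. Rhythms in such networks are classically attributed to delays or synaptic filtering [2]. Di Volo and Torcini [3] found collective oscillations (COs) without either, in inhibitory networks of quadratic integrate-and-fire (QIF) neurons whose in-degree $K$ exceeds a critical value. They took Lorentzian in-degrees in order to use the reduction of Ref. [4], and reported similar behaviour for Erdős–Rényi and Gaussian ones. Their reduced model gives the frequency of the COs, but its fixed point is always stable.

Later work included the input fluctuations and identified the onset as a Hopf bifurcation. This was done in the diffusion approximation, for equal or Lorentzian in-degrees [5,6], and with the full synaptic shot noise, for equal in-degrees [7–9]. The thresholds were located numerically, using truncated mode expansions. Heterogeneous shot-noise networks were left open in Ref. [7], and Ref. [10] describes the survival of COs at large $K$ as uncertain. Broad in-degree distributions are known to suppress inhibitory rhythms in other models [11], and Lorentzian disorder can be atypical [12]. To our knowledge, no analytic condition on the distribution has been given for the present problem.

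In this Letter we derive such a condition, keeping the full shot noise and using no moment closure. It shows that the transition of Ref. [3] depends on the distribution, through its value at the single in-degree $K/2$. Proofs are given in the Supplemental Material (SM).

***The model.*** With time in units of the membrane time constant, the potentials obey

$$\dot v_i=v_i^2+I-g\sum_{j\in pre(i)}\sum_n\delta(t-t_j^{(n)}),\qquad I=I_0\sqrt K,\quad g=g_0/\sqrt K, \tag{1}$$

with $I_0,g_0>0$ and reset from $+\infty$ to $-\infty$. The kick $g$ is normalized as in Refs. [6–9] and in the mean-field equations of Ref. [3].

A fraction $p_k$ of the neurons has in-degree $k$, with $1\le k\le 2K$. Our only assumption on the shape of the distribution is that, for some fixed $C_0$ and $\alpha>1/2$,

$$p_k\le C_0K^{\alpha/2}|k-K|^{-1-\alpha}\qquad(k\ne K). \tag{2}$$

This covers equal in-degrees, as well as Poisson, Gaussian and Lorentzian ones of width $O(\sqrt K)$, restricted to the allowed range.

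We use the standard mean-field description of a large sparse network [2,7]. A neuron of in-degree $k$ receives Poisson kicks at the rate $kR(t)$, where $R$ is the population rate. Its density and firing rate $r_k$ satisfy

$$\partial_tP_k+\partial_v[(v^2+I)P_k]=kR\,[P_k(v+g)-P_k(v)],\qquad r_k=\lim_{v\to\pm\infty}v^2P_k,\qquad R=\sum_kp_kr_k. \tag{3}$$

All our results concern Eq. (3). It has a unique stationary (asynchronous) state, with $R\to I_0/g_0$ as $K\to\infty$ (SM D). An eigenvalue is a number $\lambda$ for which the linearization about this state has a nonzero solution proportional to $e^{\lambda t}$.

***Results.*** Define

$$c_+=\lim_{\delta\to0}\limsup_{K\to\infty}\max_{|k-K/2|\le\delta K}K^2p_k ,$$

and define $c_-$ in the same way with $\liminf$ and $\min$. For regular distributions, both equal $\lim K^2p_{K/2}\in[0,\infty]$.

**Theorem 1.** *Fix $I_0,g_0,C_0,\alpha$. There is a constant $M$ such that the following holds for all large $K$.*

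*(a) If $c_+<24$, exactly one pair of eigenvalues has $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\ge M$. It satisfies $\mathrm{Im}\,\lambda=\pm\sqrt{2I}\,[1+o(1)]$ and*

$$3-\frac{c_+}8-o(1)\le\frac{\mathrm{Re}\,\lambda}{g}\le3-\frac{c_-}8+o(1). \tag{4}$$

*(b) If $c_->24$, no eigenvalue has $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\ge M$.*

*(c) If $I_0/g_0^2$ exceeds a constant $Q(C_0,\alpha)$, no eigenvalue has $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\le M$.*

Parts (a) and (b) decide, at every drive, whether the mode of frequency $\propto K^{1/4}$ found in Ref. [3] is unstable. At strong drive, part (c) makes the threshold $K^2p_{K/2}=24$ the complete linear stability boundary. Three cases are of particular interest.

*Light tails.* For equal, Poisson or Gaussian in-degrees, $c_\pm=0$. The growth rate is asymptotically $3g_0/\sqrt K$, whatever the current and the width.

*Power-law tails.* Suppose that $(K-k)/\sqrt K$ has a density with tail $\kappa x^{-1-\alpha}$. Then $K^2p_{K/2}\simeq2^{1+\alpha}\kappa K^{1-\alpha/2}$. The mode is unstable for $\alpha>2$ and is suppressed for $\alpha<2$. At $\alpha=2$ the threshold is $\kappa=3$.

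*Lorentzian in-degrees.* Round a Lorentzian of median $K$ and half-width $\Delta_K=O(\sqrt K)$ to the integers. Then $K^2p_{K/2}\simeq4\Delta_K/\pi$, and on the unstable side

$$\mathrm{Re}\,\lambda=g\Big[3-\frac{\Delta_K}{2\pi}+o(1)\Big],\qquad\text{so that}\qquad\Delta_K^{\,c}\to6\pi. \tag{5}$$

The negative term is exactly the damping rate of the focus in the reduced model of Ref. [3]. The term $3g$ is what that model lacks.

Theorem 1 holds along every sequence of distributions obeying (2), so this threshold is uniform in $\Delta_K\le\sqrt K$. With the scaling $\Delta_K=\Delta_0\sqrt K$ of Ref. [3], we obtain the following.

**Corollary.** *Given $I_0,g_0$ and $\delta>0$, there is a $K_0$ such that, for all $\Delta_0\le1$ and $K\ge K_0$, the collective mode is unstable if $K\le(1-\delta)(6\pi/\Delta_0)^2$ and is not unstable if $K\ge(1+\delta)(6\pi/\Delta_0)^2$. In the second case, if $I_0/g_0^2>Q$, there is no eigenvalue with $\mathrm{Re}\,\lambda\ge0$.*

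For small $\Delta_0$, adding connections thus eventually removes the instability. This differs from the re-entrance found in Refs. [7,8], where the asynchronous state lies between two oscillatory regimes.

***Effective Mean-Field Model.*** Consider one neuron receiving Poisson kicks of sizes $J_b$ at rates $\nu_b$. For Eq. (3) there is one type, with $J=-g$ and $\nu=kR$. As in Refs. [5,13], we use the characteristic function $F(s)=\int e^{isv}P\,dv$. For $s\neq0$ it obeys

$$\partial_tF=is(-F''+UF),\qquad U(s)=I+\sum_b\nu_b\frac{e^{iJ_bs}-1}{is}=\sum_{j\ge0}u_j(is)^j .$$

The firing rate is $r=-[F'(0^+)-F'(0^-)]/2\pi$. The first two coefficients are the mean current $u_0=A=I+\sum\nu_bJ_b$ and the noise intensity $u_1=D=\frac12\sum\nu_bJ_b^2$.

Let $\phi_\lambda$ solve

$$-\phi''+(U+i\lambda/s)\phi=0\quad(s\ne0),\qquad\phi(0)=1,\qquad\phi(\pm\infty)=0. \tag{6}$$

The stationary $F$ is $\phi_0$. Put

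$$\langle h\rangle=\frac1{2\pi}\int_{\mathbb R}h\,\phi_0\phi_\lambda\,ds,\qquad\chi_j=\langle(is)^j\rangle .$$

A perturbation $\delta U e^{\lambda t}$ produces a change $fe^{\lambda t}$ of $F$, with $f(0)=0$ and $-f''+(U+i\lambda/s)f=-\delta U\phi_0$. Multiplying by $\phi_\lambda$ and integrating gives $\delta r=\langle\delta U\rangle$. Hence the eigenvalues with $\mathrm{Re}\,\lambda\ge0$ are the zeros of

$$\mathcal D(\lambda)=1+g\sum_kkp_kH_k(\lambda),\qquad H=\Big\langle\frac{e^{iJs}-1}{iJs}\Big\rangle. \tag{7}$$

Equation (6) contains a Coulomb potential. As with the Kramers–Pasternack relations for hydrogen [14], its moments obey an exact recurrence (SM B). For $m\ge1$,

$$\big\langle(is)^{m-1}(\lambda^2+4m^2U+2msU')\big\rangle-m(2m-1)\lambda\chi_{m-2}+m^2(m-1)(m-2)\chi_{m-3}=2r\,\delta_{m1}, \tag{8}$$

where terms with a negative index are omitted.

For a typical neuron at high frequency, the first two relations give

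$$H\simeq\frac{2r}{\lambda^2+4A}+r\Big(\frac{6J}{\lambda^3}-\frac{72D}{\lambda^5}\Big). \tag{9}$$

The leading powers $\lambda^{-2}$ and $\lambda^{-3}$, for modulation of the mean and of the variance, are known [15]. The first term of (9) sets the collective frequency $\omega_0=\sqrt{2KgR}\simeq\sqrt{2I}$. The other two produce the growth rate $3g$.

A neuron of in-degree $k<K$ has mean current $A_k\simeq I(1-k/K)$ and angular frequency $2\sqrt{A_k}$. It resonates with the collective mode when $k\simeq K/2$. These rare neurons absorb the mode by Landau damping, as in oscillator populations [16], at the rate $gK^2p_{K/2}/8$.

Both effects are smaller than $\omega_0$ by a factor $K^{-3/4}$, and (9) fails for the resonant neurons. The SM therefore solves (8) with error bounds that are uniform in $k$, through all resonances.

***Excitatory-inhibitory balanced populations.*** Let a neuron of population $\mu\in\{e,i\}$ receive a current $I_0^\mu\sqrt K>0$ and $k_b$ inputs from population $b$, with kicks $J_{\mu b}=J^0_{\mu b}/\sqrt K\neq0$. We assume $|k_b-K|\le K^{3/4}$, with $(k_b-K)^2$ of mean $O(K)$. This holds for Erdős–Rényi networks after discarding a fraction of neurons smaller than any power of $1/K$.

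Suppose that the balance equations $I_0^\mu+\sum_bJ^0_{\mu b}R_b=0$ have a unique solution and that it is positive. Define

$$\mathsf M_{\mu b}=-2KR_\mu J_{\mu b},\qquad\mathsf N_{\mu b}=18D_\mu\delta_{\mu b}-3KR_\mu J_{\mu b}^2,\qquad D_\mu=\frac K2\sum_bJ_{\mu b}^2R_b .$$

The two-frequency regime of Refs. [3,10] corresponds to $\mathsf M$ having distinct positive eigenvalues $\omega_1^2,\omega_2^2$. Let $\mathbf l_j,\mathbf r_j$ be its left and right eigenvectors, with $\mathbf l_j\cdot\mathbf r_j=1$.

**Theorem 2.** *In this regime put $\gamma_j=\mathbf l_j\cdot\mathsf N\mathbf r_j/\omega_j^2$, and let $K$ be large. If $\gamma_j>0$, the balanced state has an eigenvalue $i\omega_j[1+o(1)]$ with real part $\gamma_j[1+o(1)]$. If $\gamma_j<0$, it has no eigenvalue of the form $i\omega_j[1+o(1)]$ with $\mathrm{Re}\,\lambda\ge0$. Moreover,*

$$\omega_1^2\gamma_1+\omega_2^2\gamma_2=\mathrm{tr}\,\mathsf N\ge12(D_e+D_i)>0,$$

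*so at least one of the two modes is unstable.*

***Conclusions.*** At large connectivity, the collective mode is amplified by the network's own shot noise and absorbed by the neurons with half the typical in-degree. Comparing the two rates gives the criterion $K^2p_{K/2}<24$. Lorentzian and Erdős–Rényi networks with widths $\propto\sqrt K$ fall on opposite sides of it.

The results have definite limits. They take the Poisson mean-field equation as given. They are linear, so finite-amplitude COs could coexist with a stable asynchronous state. The constants $K_0$, $M$ and $Q$ are not computed, and the lower threshold in $K$ seen in simulations is not located. For weak drive, which may include the values simulated in Ref. [3], we do not exclude additional slow instabilities with $|\lambda|\le M$.

---

## Supplemental Material

### A. Bounds for one neuron

We allow one or two types of kick and let $g=\max|J_b|$ be small. Set

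$$a=\sqrt{1+|A|},\qquad\Omega=|\lambda|+a,\qquad\varepsilon=D/\Omega^3,\qquad\eta=g/\Omega+\Omega^{-3}.$$

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for a two-sided bound. In Secs. A–C we assume

$$gI\asymp1,\qquad g\sum\nu_b\lesssim I,\qquad D\gtrsim a^{-6},\qquad D\gtrsim1\ \text{ if }A<1. \tag{S1}$$

It follows that $D\lesssim1$, $a^2\lesssim I$ and $\varepsilon\lesssim\eta$. Also $|U^{(j)}|\le2Dg^{j-1}/(j+1)$ for $j\ge1$.

Throughout, $\mathrm{Re}\,\lambda\ge0$ and norms are those of $L^2(0,\infty)$. Negative $s$ is covered by $\phi_\lambda(-s)=\overline{\phi_{\bar\lambda}(s)}$. Since $\phi_0$ is a characteristic function, $|\phi_0|\le1$. Since $U\to I>0$, bounded solutions of (6) decay exponentially.

**Lemma 1.** *Problem (6) has a unique solution, analytic in $\lambda$. For an absolute exponent $C_1$ and each fixed $n\ge0$,*

$$\|s^n\phi_0\|^2\lesssim a^{n+1/2},\qquad\|\phi_\lambda\|\lesssim\Omega^{C_1},\qquad\pi r=\sqrt{\max(A,0)}+O(a^{-1/2}).$$

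*Proof.* For $s>0$ we have $\mathrm{Im}\,U=\sum\nu_b(1-\cos J_bs)/s\ge0$. Put $W=\mathrm{Re}\,U+\beta\,\mathrm{Im}\,U$, where $\beta=\beta_0a^{3/2}$ and $\beta_0$ is a large constant.

For $s\le1/g$, the inequality $|\sin x-x|\le1-\cos x$ on $|x|\le1$ gives $W\ge A+\beta Ds/3$. For $s\ge1/g$, the inequality $\sin x+\beta(1-\cos x)\ge-1/(2\beta)$ gives $W\ge I/2$. By (S1), $W\ge-a^2$ everywhere, and $W\gtrsim a^2$ beyond some $s_0\asymp a^{1/2}$.

*First bound.* We use an Agmon-type weighted estimate. Multiply the equation for $\phi_0$ by $\theta^2\bar\phi_0$, with $\theta$ real and zero on $[0,s_0]$, and integrate. Add $\beta$ times the imaginary part to the real part. The Cauchy–Schwarz inequality gives

$$\int W\theta^2|\phi_0|^2\le(1+\beta)^2\int\theta'^2|\phi_0|^2,\qquad\text{hence}\qquad\|\theta\phi_0\|^2\lesssim a\|\theta'\phi_0\|^2 .$$

The choice $\theta=\min\{1,(s-s_0)_+/s_0\}$, together with $|\phi_0|\le1$, gives the case $n=0$. The choices $\theta=(s-s_0)_+^n$ give the others by induction.

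*Second bound.* For $f\in H^1_0(0,\infty)$, let $q(f)=\int|f'|^2+(U+i\lambda/s)|f|^2$. Then $\mathrm{Im}\,q\ge\int\mathrm{Im}\,U\,|f|^2$. Beyond some $s_1\asymp\Omega$ we have $W-|\lambda|/s\gtrsim1$. Using Hardy's inequality $\|f/s\|\le2\|f'\|$ on the remaining interval,

$$\mathrm{Re}\,q+\beta\,\mathrm{Im}\,q\ge\tfrac12\|f'\|^2+c\|f\|^2-C\Omega^2\int_0^{s_1}|f|^2 .$$

Choose $b$ with $\nu_bJ_b^2\ge D$, and let $\ell\le1$. At distance at least $\ell$ from $(2\pi/J_b)\mathbb Z$ we have $\mathrm{Im}\,U\gtrsim D\ell^2/s$. Every other point $s$ is moved into that set by a shift of $2\ell$, and

$$|f(s)|^2\le2|f(s+2\ell)|^2+4\ell\int_s^{s+2\ell}|f'|^2 .$$

Therefore

$$\int_0^{s_1}|f|^2\lesssim\ell^2\|f'\|^2+\frac{s_1}{D\ell^2}\,\mathrm{Im}\,q .$$

Taking $\ell$ to be a small multiple of $1/\Omega$ yields $\|f\|^2+\|f'\|^2\lesssim\Omega^{11}|q(f)|$.

By the Lax–Milgram theorem, the equation

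$$-f''+(U+i\lambda/s)f=-i\lambda\phi_0/s$$

has a unique solution in $H_0^1$, analytic in $\lambda$. It obeys $|q(f)|\le2|\lambda|\,\|\phi_0\|\,\|f'\|$. Setting $\phi_\lambda=\phi_0+f$ proves existence, uniqueness and the bound.

*Third bound.* Integrating $(\phi_0'^2-U\phi_0^2)'=-U'\phi_0^2$ gives

$$|\phi_0'(0^+)^2-A|\le D\|\phi_0\|^2\lesssim a^{1/2}.$$

The claim follows because $\pi r=-\mathrm{Re}\,\phi_0'(0^+)\ge0$. ∎

Two consequences will be used. First,

$$|h(s)|\le|s|^n\quad\Longrightarrow\quad|\langle h\rangle|\lesssim a^{n/2}\Omega^{C_1+1}. \tag{S2}$$

Second, Eq. (6) implies, for smooth decaying $\psi$,

$$i\lambda\int_0^\infty\phi_\lambda\psi=\psi(0)+\int_0^\infty\phi_\lambda\,(\partial_s^2-U)(s\psi).$$

Apply this $j=\lceil C_1\rceil+1$ times to the integral defining $H$. Each iterate is a combination of $\phi_0$ and $\phi_0'$ with coefficients bounded by $g^{-C}(1+s)^j$. The weighted norms of $\phi_0'$ are polynomial in $1/g$, by Lemma 1 and one integration by parts. Thus, for an absolute exponent $C_2\geq1$,

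$$|H|\lesssim g^{-C_2}/|\lambda|\qquad(|\lambda|\ge1/g). \tag{S3}$$

### B. Derivation of Eq. (8)

Let $\Pi=\phi_0\phi_\lambda$, $Y=\phi_0\phi_\lambda'-\phi_0'\phi_\lambda$ and $T=2U+i\lambda/s$. Equation (6) gives

$$Y'=i\lambda\Pi/s,\qquad\Pi''=T\Pi+2\phi_0'\phi_\lambda',\qquad\Pi'''=(T\Pi)'+T\Pi'-i\lambda Y/s .$$

Near zero, $\phi_\lambda=1+i\lambda s\ln|s|+O(s)$. Multiply the last identity by $s^m$ and integrate by parts on both half-lines, using $\int s^{m-1}Y=-(i\lambda/m)\int s^{m-1}\Pi$.

For $m\ge2$ the boundary terms vanish, or cancel between $0^+$ and $0^-$. We obtain

$$m(m-1)(m-2)\int s^{m-3}\Pi=\int\Big[4ms^{m-1}U+2s^mU'+(2m-1)i\lambda s^{m-2}+\frac{\lambda^2}ms^{m-1}\Big]\Pi .$$

Multiplication by $mi^{m-1}/2\pi$ gives (8).

For $m=1$, substitute also $T\Pi=2U\Pi+Y'$. The boundary expression is then $s\Pi''-2sT\Pi-\Pi'+Y+i\lambda sY$, which tends to $-i\lambda-2\phi_0'(0^\pm)$. Its jump across zero is $4\pi r$. Hence $\int(\lambda^2+4U+2sU')\Pi=4\pi r$, which is (8) for $m=1$.

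### C. Uniform response

Put $z_m=\lambda^2+4m^2A$ and $w=D\lambda/A$. Given an integer $n_0$, we say that there is a *resonance of order* $m\le n_0$ if $|z_m|<|A|$. At most one order is resonant, and in that case $|\lambda|\asymp a$. For large $\Omega$, every nonresonant $z_m$ has $|z_m|\asymp\Omega^2$.

**Lemma 2.** *There is an $n_0$ such that the following formulas hold for large $\Omega$ and $|\lambda|\le g^{-C_2-3}$, each with an additional error $O(\Omega^{-6})$.*

*(i) Without resonance, $H=(2r/z_1)[1+O(\eta)]$. If also $a\lesssim|\lambda|^{1/2}$, then (9) holds with error $O(r\eta/|\lambda|^3)$.*

*(ii) In a resonance of order 1 with $A>0$, $H=2r[1+O(\eta)]/(z_1+3w)$.*

*(iii) In a resonance of order $m\ge2$ with $A>0$,*

$$H=\frac{2r}{z_1}(1+\vartheta)+O\Big(\frac{gr}{\Omega|z_m|+D}\Big),\qquad|\vartheta|\le\frac13,\qquad|\vartheta|\lesssim\frac D{\Omega|z_m|+D}.$$

*(iv) In a resonance with $A<0$, $H=O(r/\Omega^2)$.*

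*Proof.* Keep the first $n$ relations (8), with $n=n_0$ in case (i) and $n=n_0+1$ in cases (ii) and (iii). The last row is then never resonant. Set $x_m=\Omega^{m-1}\chi_{m-1}$, multiply row $m$ by $\Omega^{m-3}$, and expand $U$ by Taylor's formula. This gives

$$Bx=2r\Omega^{-2}\mathbf e_1+\rho ,$$

where the nonzero entries of the $n\times n$ matrix $B$ are

$$B_{mm}=z_m/\Omega^2,\qquad B_{m,m+j}=2m(2m+j)u_j\Omega^{-2-j}=O(\varepsilon\eta^{j-1})\quad(j\ge1),$$

$$B_{m,m-1}=-m(2m-1)\lambda/\Omega,\qquad B_{m,m-2}=m^2(m-1)(m-2).$$

By (S2), $|\rho_m|\lesssim\Omega^mg^{n-m}a^{n/2}\Omega^{C_1}$.

*Determinant.* In the expansion of $\det B$, every permutation other than the identity and the adjacent transpositions contributes $O(\varepsilon\eta)$. Without resonance, therefore, $|\det B|\asymp1$.

In a resonance of order $m$ we have $z_{m\pm1}=z_m+4A(1\pm2m)$. The transpositions $(m,m+1)$ and $(m-1,m)$ add to $z_m$ the amounts

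$$\tfrac12m(m+1)(2m+1)\,w\qquad\text{and}\qquad-\tfrac12m(m-1)(2m-1)\,w ,$$

up to $O(\varepsilon|z_m|)$. Their sum is $3m^2w$.

For $A>0$ and $\mathrm{Im}\,\lambda>0$ we have $\mathrm{Im}\,z_m\ge0$ and $\mathrm{Im}\,w\ge\frac{11}{12}|w|$. Hence $|z_m+3m^2w|\asymp|z_m|+D/\Omega$, and

$$\det B=\frac{z_m+3m^2w}{\Omega^2}\prod_{j\ne m}B_{jj}\,[1+O(\eta)]. \tag{S4}$$

The case $\mathrm{Im}\,\lambda<0$ follows by conjugation. In cases (i)–(iii) we thus have $|\det B|\gtrsim\varepsilon\gtrsim\Omega^{-9}$.

*Remainder.* Conjugating $B$ by $\mathrm{diag}(\eta^m)$ leaves all entries bounded. By Cramer's rule and $g\le\eta\Omega$,

$$\eta^j|(B^{-1}\rho)_j|\lesssim(\eta\Omega a^{1/2})^n\,\Omega^{C_1+9}.$$

Now $\eta\Omega a^{1/2}\lesssim g^{3/4}+\Omega^{-3/2}\lesssim\Omega^{-c}$, with $c>0$ independent of $n$. For $n_0$ large, Taylor's formula and (S2) therefore give

$$H=\sum_{j=1}^n\frac{(J/\Omega)^{j-1}}{j!}\,\hat x_j+O(\Omega^{-6}),\qquad\hat x=2r\Omega^{-2}B^{-1}\mathbf e_1 .$$

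*Case (i).* Here $\hat x=O(r/\Omega^2)$. The first two rows give

$$z_1\hat x_1=2r-6D\hat x_2/\Omega+O(r\varepsilon\eta),\qquad z_2\hat x_2=6\lambda\Omega\,\hat x_1+O(r\varepsilon).$$

Both claims follow by substitution.

*Cases (ii) and (iii).* Let $B'$ be $B$ without its first row and column, so that $\hat x_1=2r\Omega^{-2}\det B'/\det B$.

In case (ii), $B'$ has a bounded inverse. Thus $\hat x_j=O(|\hat x_1|)$, and (S4) gives the claim.

In case (iii), Cramer's rule gives $\hat x=O\big(r/(|z_m|+D/\Omega)\big)$. This bounds the terms of $H$ with $j\ge2$. Writing $\hat x_1=(2r/z_1)(1+\vartheta)$, the first row gives the last bound on $\vartheta$. Formula (S4) also holds for $B'$, except that $12w$ becomes $15w$ when $m=2$. So $\vartheta=O(\eta)$ for $m\ge3$. For $m=2$, $\vartheta=3w/(z_2+12w)+O(\eta)$, and the first term has modulus at most $3/11$.

*Case (iv).* The resonant region lies in $\mathrm{Re}\,\lambda>0$, where $H$ is analytic. Case (i) applies on its boundary, and the maximum principle gives the claim. ∎

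### D. Proof of Theorem 1

Rescale $v$ and $t$ so that $gI=I_0g_0=1$. This preserves $I_0/g_0^2$ and $\lambda/g$. Put $\bar A=I-KgR$ and $\sigma=g_0R$, so that

$$A_k=\bar A+\sigma\xi_k,\qquad\xi_k=(K-k)/\sqrt K .$$

If $\bar A$ is bounded and $K$ is large, then $D_k\asymp k/K$ and (S1) holds with absolute constants. Indeed, either $k\ge K/2$ and $D_k\asymp1$, or $a_k^2\asymp1/g$ and $D_k\gtrsim1/K\ge g^3$.

**Stationary state.** Extra inhibitory kicks can only delay spikes, so $R-\sum p_kr_k(R)$ is strictly increasing in $R$. By (2), the fraction of neurons with $|\xi_k|\ge t$ is $O(t^{-\alpha})$. Since $\alpha>1/2$, $|\xi_k|^{1/2}$ is uniformly integrable.

By Lemma 1, $\sum p_kr_k$ is then large when $\bar A$ is a large positive constant, and small when $\bar A$ is a large negative constant. In both cases $R\to I_0/g_0$. So the stationary state exists, is unique, and has bounded $\bar A$. Uniform integrability also gives $\sum p_k(k/K)r_k=R+o(1)$.

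**Tail estimate.** Write $\mathcal D=1+KgS$, with $S=\sum p_k(k/K)H_k$. By (S3), $\mathcal D$ has no zeros with $|\lambda|\ge g^{-C_2-3}$, so we restrict to smaller $|\lambda|$.

Let $L_k=z_1+3w$ in case (ii), and $L_k=z_1$ otherwise. Let $e_k=a_k/(|z_m|+1/\Omega_k)$ in cases (ii) and (iii), and $e_k=a_k/\Omega_k^2$ otherwise. Since $D_k\asymp k/K$, Lemmas 1 and 2 give

$$\frac kK|H_k|\lesssim e_k,\qquad\frac kK\Big|H_k-\frac{2r_k}{L_k}\Big|\lesssim\eta_ke_k. \tag{S5}$$

The second bound requires $\Omega_k$ large and excludes case (iv).

For $y\ge2$ with $y^2\gtrsim1+|\bar A|$, define the tail $\mathcal T_y=\{k:|A_k-\bar A|\ge y^2\}$. We claim that

$$\sum_{\mathcal T_y}p_ke_k\lesssim\frac{\sigma^\alpha y^{1-2\alpha}\ln y}{(|\lambda|+y)^2}. \tag{S6}$$

The $A_k$ have spacing $gR$, and (2) gives $p_k\lesssim gR\,\sigma^\alpha(a_k+y)^{-2-2\alpha}$ on $\mathcal T_y$. The terms with $e_k=a_k/\Omega_k^2$ therefore sum to at most a constant times

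$$\sigma^\alpha\int_0^\infty\frac{a^2\,da}{(a+y)^{2+2\alpha}(|\lambda|+a)^2}\lesssim\frac{\sigma^\alpha y^{1-2\alpha}}{(|\lambda|+y)^2}.$$

In each of the $n_0$ resonances, $a_k\asymp|\lambda|$ and $gR\lesssim1/|\lambda|$. A harmonic sum bounds its contribution by $C\sigma^\alpha(|\lambda|+y)^{-2-2\alpha}|\lambda|\ln(2+|\lambda|)$. This proves (S6).

**Step 1: location of the large zeros.** Take $y=|\lambda|^{1/2}$. Apply Lemma 2(i) outside $\mathcal T_y$, and (S5) and (S6) inside it. This gives

$$\mathcal D(\lambda)=1+\frac{\omega_0^2}{\lambda^2}[1+o(1)],\qquad\omega_0^2=2KgR=2I+O(1), \tag{S7}$$

uniformly as $\min(|\lambda|,K)\to\infty$. Hence, for a suitable $M$, every zero with $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\ge M$ has the form $\pm i\omega_0[1+o(1)]$.

Choose $\delta_K\to0$ so slowly that $g/\omega_0=o(\delta_K)$, and that the error in (S7) is $o(\delta_K)$ for $|\lambda|\asymp\omega_0$. The zeros then lie within $o(\delta_K\omega_0)$ of $\pm i\omega_0$.

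**Step 2: the imaginary part of $\mathcal D$.** Let $\lambda=\gamma g+i\omega$, with $0\le\gamma\le4$ and $|\omega-\omega_0|\le\delta_K\omega_0$. For every $k$ we now have $\Omega_k\asymp\omega$ and $\eta_k\asymp g/\omega$. Also $Kg\asymp\omega^2$, and case (iv) does not occur. Keep $y=|\lambda|^{1/2}$.

Outside $\mathcal T_y$ we have $D_k=\frac14g\omega^2[1+o(1)]$. Equation (9) with $J=-g$ gives

$$\mathrm{Im}\,H_k=\frac{gr_k}{\omega^3}\,[-4\gamma-6+18+o(1)]+O(\omega^{-6}).$$

These neurons contribute $(2g/\omega)[3-\gamma+o(1)]$ to $\mathrm{Im}\,\mathcal D$.

Inside $\mathcal T_y$, (S5) and (S6) allow us to replace $H_k$ by $2r_k/L_k$, at a total cost $o(g/\omega)$. Fix a small $\delta>0$. If $|k-K/2|>\delta K$, then $|L_k|\gtrsim\delta\omega^2$ and $\mathrm{Im}\,L_k=O(g\omega)$. By (S6), these terms also contribute $o(g/\omega)$.

For $|k-K/2|\le\delta K$, write $L_k=X_k+i\Gamma_k$. Then

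$$X_k=4A_k-\omega^2+O(g^2),\qquad\Gamma_k=\omega\,(2\gamma g+3D_k/A_k)\asymp g\omega .$$

Across this window $\Gamma_k$ is constant up to a factor $1+O(\delta)$. The values $4A_k-\omega^2$ have spacing $4gR\ll\Gamma_k$, and they extend to distances of order $\delta\omega^2\gg\Gamma_k$ on both sides of zero. Therefore

$$\sum_k\frac{\Gamma_k}{X_k^2+\Gamma_k^2}=\frac\pi{4gR}[1+O(\delta)],\qquad2kgr_k=\frac{Kg\omega}{2\pi}[1+O(\delta)].$$

If $p_k$ were equal to $c/K^2$ in the window, its contribution would be

$$-\frac{c\,\omega}{8KR}[1+O(\delta)]=-\frac{2g}\omega\,\frac c8\,[1+O(\delta)].$$

All terms have the same sign, so upper and lower bounds on $p_k$ can be inserted. Letting $K\to\infty$ and then $\delta\to0$, we obtain, uniformly on the segment,

$$3-\gamma-\frac{c_+}8-o(1)\le\frac\omega{2g}\,\mathrm{Im}\,\mathcal D\le3-\gamma-\frac{c_-}8+o(1). \tag{S8}$$

If $c_-=\infty$, the upper bound holds with any finite constant in its place.

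**Step 3: counting zeros.** Consider the half-disc $\mathrm{Re}\,\lambda>\gamma g$, $|\lambda-\gamma g-i\omega_0|<\delta_K\omega_0$. On its arc, (S7) gives

$$\mathcal D=-\frac{2i(\lambda-i\omega_0)}{\omega_0}[1+o(1)].$$

Along the arc, traversed counterclockwise, $\arg\mathcal D$ therefore increases from $-\pi+o(1)$ to $o(1)$. On the return along the diameter, it changes by $\pi+o(1)$ if $\mathrm{Im}\,\mathcal D>0$ there, and by $-\pi+o(1)$ if $\mathrm{Im}\,\mathcal D<0$.

By (S8), the half-disc contains exactly one zero if $\gamma<3-c_+/8$, and none if $\gamma>3-c_-/8$. In both cases there is no zero on the diameter. Taking $\gamma=0$, and then $\gamma$ close to these two values, proves (a) and (b).

**Step 4: slow eigenvalues.** Let $|\lambda|\le M$. We take $K\to\infty$ first, so the terms proportional to $g$ in Lemma 2 are negligible. In this step, constants do not depend on $I_0/g_0^2$, and $o(\cdot)$ refers to $I_0/g_0^2\to\infty$.

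In our units, $R\simeq(I_0/g_0^2)^{2/3}$ and $\sigma\simeq\sqrt R$. Lemma 1 gives $R\lesssim1+\sqrt{\max(\bar A,0)}+\sqrt\sigma$. Thus $\bar a=\sqrt{\bar A}\gtrsim R$ is large, and $\sigma\lesssim\bar a^{1/2}$.

Fix small constants $\delta'\ll\delta$, and take $y^2=\delta'\bar A$. The tail has mass $o(1)$, and (S6) gives

$$\sum_{\mathcal T_y}p_ke_k=o\Big(\frac{\bar a}{(|\lambda|+\bar a)^2}\Big). \tag{S9}$$

Suppose first that $|\lambda^2+4\bar A|\ge\delta\bar A$. By Lemmas 1 and 2, every neuron outside the tail has

$$H_k=\frac{2\bar a/\pi}{\lambda^2+4\bar A}\,(1+\vartheta_k),\qquad|\vartheta_k|\le\tfrac12 .$$

Together with (S5) and (S9), this gives $|S|\gtrsim\bar a/(|\lambda|+\bar a)^2$.

Suppose instead that $|\lambda^2+4\bar A|<\delta\bar A$, with $\mathrm{Im}\,\lambda>0$. Every neuron outside the tail is then in case (ii), with

$$|L_k|\lesssim\delta\bar a^2,\qquad\mathrm{Im}\,L_k\gtrsim1/\bar a,\qquad\eta_k\lesssim\bar a^{-3}.$$

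The relative error that (ii) makes in $\mathrm{Im}\,H_k$ is $O(\eta_k|L_k|/\mathrm{Im}\,L_k)=O(\delta)$. Hence $\mathrm{Im}\,H_k\le-c\bar a^{-4}$.

In the tail, case (iv) does not occur and $\mathrm{Im}(1/L_k)\le0$. By (S5) and (S9), the tail adds at most $o(\bar a^{-4})$ to $\mathrm{Im}\,S$. So $|S|\gtrsim\bar a^{-4}$.

For $I_0/g_0^2>Q$, then, $|S|$ is bounded below on $|\lambda|\le M$, uniformly for large $K$. Since $Kg\to\infty$, $\mathcal D=1+KgS$ has no zero there. This proves (c). ∎

### E. Proof of Theorem 2

Use as unknowns the two currents $\bar A_\mu=\sqrt K\,(I_0^\mu+\sum_bJ^0_{\mu b}R_b)$, ranging over a large fixed square. The rates then differ from their balanced values by $O(K^{-1/2})$, and (S1) holds. By Lemma 1, the mean output rate of population $\mu$, minus $R_\mu$, has opposite signs on the two sides where $\bar A_\mu$ is extremal. The Poincaré–Miranda theorem gives a stationary state.

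All neurons have $a\lesssim K^{1/8}$, so (9) applies to all of them when $|\lambda|\asymp K^{1/4}$. The eigenvalue condition is $\det(1-G)=0$, where $G_{\mu b}$ is the average of $k_bJ_{\mu b}H$ over population $\mu$, with $H$ evaluated at $J=J_{\mu b}$. Thus

$$G_{\mu b}=G^0_{\mu b}+\frac{6KR_\mu J_{\mu b}^2}{\lambda^3}+\frac{36D_\mu\mathsf M_{\mu b}}{\lambda^5}+o(K^{-3/4}).$$

Here $G^0_{\mu b}$ is the average of $2k_bJ_{\mu b}r/(\lambda^2+4A)$. It is a real rational function of $\lambda^2$, and $G^0=-\mathsf M/\lambda^2+o(1)$ for all complex $|\lambda|\asymp K^{1/4}$.

Near $i\omega_j$, the matrix $G^0$ has a simple eigenvalue close to 1, which is real for imaginary $\lambda$. It equals 1 at a point $i\tilde\omega_j=i\omega_j[1+o(1)]$, where its derivative is $(2\omega_j^2/\lambda^3)[1+o(1)]$. The other eigenvalue stays away from 1.

First-order perturbation theory shifts the first eigenvalue by $-2\,\mathbf l_j\cdot\mathsf N\mathbf r_j/\lambda^3+o(K^{-3/4})$. The eigenvalue condition becomes

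$$(\lambda-i\tilde\omega_j)[1+o(1)]=\gamma_j+o(K^{-1/2}).$$

If $\gamma_j>0$, Rouché's theorem on a small disc in the right half-plane gives the stated root. If $\gamma_j<0$, there is no solution with $\mathrm{Re}\,\lambda\ge0$. Finally, $KR_\mu J_{\mu\mu}^2\le2D_\mu$ gives $\mathsf N_{\mu\mu}\ge12D_\mu$, which is the trace inequality. ∎
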